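\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cR}{\mathcal R}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{\large\bf $W$-entropy, conservation of mass and complete super Perelman Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. S. Li and X.-D. Li proved a $W$-entropy formula for the Witten Laplacian on compact $(K,\infty)$-super Perelman Ricci flows with a fixed weighted measure, and on static manifolds of bounded geometry. We prove their formula, as an identity, on every smooth complete flow of this kind, with no assumption on the geometry at infinity. The main step is to show that the forward heat equation loses no mass at infinity. We also obtain exact remainders in the local logarithmic Sobolev inequalities, a characterization of super Perelman Ricci flows by the Fisher information, and rigidity theorems. Finally, we prove the $W$-entropy formula for the heat kernel on complete $(K,m)$-super Perelman Ricci flows with a fixed weighted measure.

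\section{Introduction}

Perelman \cite{P} discovered that along Hamilton's Ricci flow $\partial_tg=-2Ric$ on a closed manifold, the derivative of his $W$-entropy is the integral of a square, which vanishes only on shrinking solitons. Analogous formulas were found by Ni \cite{Ni} for the heat equation of a fixed metric, and by X.-D. Li \cite{Li12} for the Witten Laplacian. All of them rest on integration by parts. On a noncompact manifold, the difficulty is to show that nothing is gained or lost at infinity.

We first fix the notation. Let $M$ be a connected $n$-manifold without boundary. A \emph{complete flow} is a family of metrics $g(t)$ and potentials $\phi(t)$, smooth on $M\times[0,T]$, such that each $g(t)$ is complete. Put
$$L=\Delta-\nabla\phi\cdot\nabla,\qquad Ric(L)=Ric+\nabla^2\phi,\qquad d\mu_t=e^{-\phi(t)}dv_{g(t)},$$
and, for $K\in\mathbb R$ and $m\in[n,\infty)$,
$$\cR_K=\frac12\frac{\partial g}{\partial t}+Ric(L)-Kg,\qquad \cR_{K,m}=\cR_K-\frac{d\phi\otimes d\phi}{m-n}.$$
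If $m=n$, we require $\nabla\phi=0$ and omit all terms with denominator $m-n$. The flow is a \emph{$(K,\infty)$-super Perelman Ricci flow} if $\cR_K\ge0$, a \emph{$(K,m)$-super Perelman Ricci flow} if $\cR_{K,m}\ge0$, and a \emph{$K$-Perelman Ricci flow} if $\cR_K=0$. The measure evolves by
$$\partial_t\mu_t=-\kappa\mu_t,\qquad \kappa=\frac{\partial\phi}{\partial t}-\frac12{\rm Tr}\frac{\partial g}{\partial t}.$$
When $\kappa=0$ we write $\mu$ for $\mu_t$. Let $P_{s,t}$ be the minimal propagator of $\partial_tu=Lu$, and let $P_t=P_{0,t}$. We set
$$C_K(t)=\frac{2K}{e^{2Kt}-1},\qquad D_K(t)=\frac{2K}{1-e^{-2Kt}},$$
and read such expressions by continuity at $K=0$. With a positive solution $u$ we associate
$$F=\frac{|\nabla u|^2}{u},\qquad Q=\Big(|\nabla^2\log u|^2+\cR_K(\nabla\log u,\nabla\log u)\Big)u.$$
A subscript $t$ on a function denotes its value at time $t$.

S. Li and X.-D. Li \cite{LL} characterized the condition $\cR_K\ge0$ by logarithmic Sobolev and related inequalities for $P_{s,t}$, using the semigroup method of Bakry and Ledoux \cite{BL}. See also \cite{Cheng,KS}. They then introduced
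\begin{align}
H_K(f,t)&=D_K(t)\int_M(f\log f-P_tf\log P_tf)\,d\mu,\label{H0}\\
W_K(f,t)&=H_K(f,t)+\frac{\sinh 2Kt}{2K}\frac{d}{dt}H_K(f,t),\label{W}
\end{align}
and computed $dW_K/dt$ in two cases: static manifolds of bounded geometry with $\nabla\phi\in C_b^3$, and compact flows with $\kappa=0$ \cite[Theorems 1.4, 1.5 and 3.1]{LL}. Their formula for $(K,m)$-super flows \cite{LL15} is also proved on compact manifolds.

For static spaces with a finite dimension bound, bounded geometry has since been removed: Kuwada and X.-D. Li \cite{KL} proved monotonicity and rigidity on $RCD(0,N)$ spaces, and Brena \cite{Br} proved the entropy formula there. For time dependent spaces, the entropy formulas in \cite{Li25} concern closed spaces. The recent paper \cite{Li26} on functional inequalities assumes uniformly equivalent metrics, bounded geometry, and bounds on $\partial_tg$ and $\nabla\phi$. For the Ricci flow itself, Huang and Peng \cite{HP} have proved the monotonicity of Perelman's entropy on complete flows, assuming only an initial lower bound on the scalar curvature. Their result concerns the conjugate heat equation, and it is an inequality, which leaves room for a singular part in the derivative.

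Our aim is to prove the formulas of S. Li and X.-D. Li on all complete flows. We assume no bound on the curvature, on $\nabla\phi$ or on $\partial_tg$ beyond $\cR_K\ge0$, and no comparability of the metrics $g(t)$. We begin with the exact remainders in the two logarithmic Sobolev inequalities of \cite[Theorem 1.1]{LL}. Here $\kappa$ is arbitrary.

\begin{theorem}\label{T1}
On a complete $(K,\infty)$-super Perelman Ricci flow, let $0\le s<t\le T$, and let $f>0$ be a smooth function such that $u_r=P_{s,r}f$ is locally bounded on $M\times[s,t]$. Put ${\rm Ent}_{s,t}f=P_{s,t}(f\log f)-u_t\log u_t$. Then, pointwise and with values in $[0,\infty]$,
\begin{align}
{\rm Ent}_{s,t}f&=\frac{1}{C_K(t-s)}\frac{|\nabla P_{s,t}f|^2}{P_{s,t}f}+2\int_s^t\frac{P_{r,t}Q_r}{C_K(r-s)}\,dr,\label{RLS}\\
\frac{1}{D_K(t-s)}P_{s,t}\Big(\frac{|\nabla f|^2}{f}\Big)&={\rm Ent}_{s,t}f+2\int_s^t\frac{P_{r,t}Q_r}{D_K(t-r)}\,dr.\label{LS}
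\end{align}
Suppose that $f$ is not constant and that one of the two integrals vanishes at a single point. Then every $(M,g(r))$, $s\le r\le t$, is isometric to a product $\mathbb R\times N_r$ on which $\log u_r$ is a nonconstant affine function of the first coordinate.
\end{theorem}

To pass from these identities to the $W$-entropy, one must integrate them against $\mu$. This requires the following theorem.

\begin{theorem}\label{T2}
On a complete $(K,\infty)$-super Perelman Ricci flow with $\kappa$ bounded below, every nonnegative $f\in L^1(\mu_s)$ satisfies
\begin{equation}\label{mass}
\int_MP_{s,t}f\,d\mu_t+\int_s^t\!\!\int_M\kappa\,P_{s,r}f\,d\mu_r\,dr=\int_Mf\,d\mu_s .
\end{equation}
In particular, if $\kappa=0$, then $\mu$ is invariant under $P_{s,t}$.
\end{theorem}

For a complete Ricci flow with $\phi=0$, $\kappa$ is the scalar curvature, which is at least $-n/2t$ by \cite[Corollary 2.3]{Chen}. So (\ref{mass}) holds for $s>0$ on every complete Ricci flow.

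Theorem \ref{T2} differs from the non-explosion property $P_{s,t}1=1$ of Kuwada and Philipowski \cite{KP}. That property gives the invariance of $\mu$ if the flow is static or if $\mu$ is finite. In general the adjoint of $P_{s,t}$ runs through the metrics in reverse order, and the reversed family need not be a super flow. Our idea is to speed up the heat equation by a factor $\lambda>1$. The excess in the Bochner formula then controls the time derivative in $L^2$, and the resulting energy identity survives the limit $\lambda\downarrow1$.

When $\kappa=0$, we define
\begin{equation}\label{H}
H_K(f,t)=D_K(t)\int_M\big(P_t(f\log f)-P_tf\log P_tf\big)\,d\mu\in[0,\infty].
\end{equation}
By Theorem \ref{T2}, this agrees with (\ref{H0}) whenever $f\log f\in L^1(\mu)$. Our main result is the following.

\begin{theorem}\label{T3}
Consider a complete $(K,\infty)$-super Perelman Ricci flow with $\kappa=0$. Let $f\ge0$ be a Borel function, not a.e.\ zero, such that $u_t=P_tf$ is locally bounded on $M\times(0,T]$, as is the case if $f\in L^1(\mu)+L^\infty(\mu)$. Suppose that $H_K(f,t)$ is finite for one $t>0$. Then $H_K(f,\cdot)$ is finite, $C^1$ and nonincreasing on $(0,T]$, the function $W_K(f,\cdot)$ is locally absolutely continuous on $(0,T]$, and for almost every $t$,
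\begin{equation}\label{WF}
\frac{d}{dt}W_K(f,t)=-(1+e^{2Kt})\int_M\Big(|\nabla^2\log u|^2+\cR_K(\nabla\log u,\nabla\log u)\Big)u\,d\mu .
\end{equation}
In particular, $W_K(f,\cdot)$ is nonincreasing.

If $dW_K/dt=0$ at one time $t_0>0$ and $u_{t_0}$ is not constant, then $(M,g(t_0))$ splits off a line. If moreover $g$ and $\phi$ are static, then $K>0$ and
\begin{equation}\label{gauss}
(M,g,\phi)\cong\big(\mathbb R\times N,\ dx^2+g_N,\ \tfrac K2x^2+\phi_N\big).
\end{equation}
Conversely, on such a product $W_K(e^x,\cdot)$ is constant.
\end{theorem}

The words ``almost every'' cannot be removed; see Section \ref{example}. The differential inequality contained in (\ref{WF}) can be written in terms of the Fisher information $I(t)=\int_MF_t\,d\mu$. In that form it characterizes super flows.

\begin{theorem}\label{T4}
A complete flow with $\kappa=0$ is a $(K,\infty)$-super Perelman Ricci flow if and only if, for all $s<t$ and all $f>0$ with $f-1\in C_c^\infty(M)$, the solution $u_r=P_{s,r}f$ satisfies
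\begin{equation}\label{char}
e^{2Kt}I(t)+2\int_s^te^{2Kr}\int_M|\nabla^2\log u_r|^2u_r\,d\mu\,dr\le e^{2Ks}I(s).
\end{equation}
It is a $K$-Perelman Ricci flow if and only if equality always holds.
\end{theorem}

For finite $m$, let $u_t=p(\cdot,t;y,0)$ be the kernel of $P_t$ with respect to $\mu$, with pole $y\in M$. Following \cite{LL15}, where $K$ has the opposite sign, put
$$H_{m,K}=-\int_Mu\log u\,d\mu-\frac m2\Big(1+\log(4\pi t)-Kt+\frac{K^2t^2}6\Big),\qquad W_{m,K}=\frac{d}{dt}(tH_{m,K}).$$

\begin{theorem}\label{T5}
On a complete $(K,m)$-super Perelman Ricci flow with $\kappa=0$, the function $W_{m,K}$ is well defined and locally absolutely continuous on $(0,T]$. With $h=\log u$ and $a=(1-Kt)/2t$, we have for almost every $t$
\begin{align}
\frac{d}{dt}W_{m,K}=-2t\int_M\Big(&|\nabla^2h+ag|^2+\cR_{K,m}(\nabla h,\nabla h)\nonumber\\
&+\frac{(\nabla\phi\cdot\nabla h-(m-n)a)^2}{m-n}\Big)u\,d\mu.\label{WM}
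\end{align}
If $K=0$ and $dW_{m,0}/dt=0$ at one time $t_0>0$, then $m=n$, and on $[0,t_0]$ the flow is the static Euclidean space with constant potential.
\end{theorem}

\begin{remark}{\rm
The inequalities obtained by dropping the integrals in Theorem \ref{T1} are known \cite{LL,Cheng}. Identities of the type (\ref{A}), (\ref{B}) below were proved for $\phi=0$ by Guo, Philipowski and Thalmaier \cite{GPT} under additional integrability assumptions. The splitting statement has a precedent in the work of Hein and Naber \cite{HN} on Ricci flows of bounded curvature. The static case of Theorem \ref{T5} belongs to \cite{Li12,LL15,KL,Br}.

In Theorem \ref{T4}, as in the equality statements of \cite{LL}, equality for one nonconstant $f$ is not enough. For example, take $K=0$ and $\phi=0$ on the static product $S^1\times S^2$, and let $f$ depend only on the first factor.}
\end{remark}

Sections 2 and 3 contain the proofs of Theorems \ref{T1} and \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section 4, and Theorem \ref{T5} in Section 5.

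\section{Log-Sobolev identities for the Witten Laplacian}

In Sections 2 and 3 the flow is complete and $\cR_K\ge0$. Fix an exhaustion of $M$ by relatively compact smooth domains $\Omega_j$, with $\Omega_j=M$ if $M$ is compact. For $f\ge0$, $P_{s,t}f$ is the increasing limit of the Dirichlet solutions on $\Omega_j$. The kernel of $P_{s,t}$ is smooth and positive, and $P_{s,t}=P_{r,t}P_{s,r}$. By local parabolic estimates, locally bounded monotone limits of solutions converge locally smoothly, up to the initial time if the data are smooth and locally eventually fixed.

Write $\Box=\partial_t-L$. For smooth $v$, the Bochner formula reads
\begin{equation}\label{Boch}
\Box|\nabla v|^2=2\nabla v\cdot\nabla\Box v-2|\nabla^2v|^2-2\cR_K(\nabla v,\nabla v)-2K|\nabla v|^2 .
\end{equation}
If $u>0$ and $\Box u=0$, then $\Box\log u=|\nabla\log u|^2$, and therefore
\begin{equation}\label{FQ}
\Box(u\log u)=-F,\qquad \Box F=-2KF-2Q.
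\end{equation}

\subsection{Cut-off functions and gradient estimates}

The following lemma combines Perelman's distance estimate \cite[Lemma 8.3]{P}, see also \cite{KP}, with a smoothing in the manner of Richberg \cite{Ri}.

\begin{lemma}\label{rho}
There are a smooth proper function $\rho:M\times[0,T]\to[0,\infty)$ and a constant $C>0$ such that $|\nabla\rho|\le C$ and $\Box\rho\ge-C$.
\end{lemma}

\noindent{\it Proof}. We may assume that $M$ is noncompact. Fix $o\in M$ and let $d(x,t)=d_{g(t)}(o,x)$. As $t\to t_0$, $g(t)\to g(t_0)$ uniformly on each $g(t_0)$-ball, because such balls are relatively compact. Hence $d$ is continuous and proper on $M\times[0,T]$.

Let $z=(x_0,t_0)$ satisfy $l=d(z)>1$, and let $\gamma:[0,l]\to M$ be a minimizing $g(t_0)$-geodesic from $o$ to $x_0$. For small $Y\in T_{x_0}M$, extend $Y$ to a parallel field along $\gamma$. Let $b(\exp_{x_0}Y,t)$ be the $g(t)$-length of the curve $\tau\mapsto\exp_{\gamma(\tau)}(\min(\tau,1)Y)$, where the exponential map is that of $g(t_0)$. Near $z$, the function $b$ is smooth and $b\ge d$. At $z$, the first and second variation formulas give $b=l$, $\nabla b=\dot\gamma(l)$ and
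\begin{align*}
\Box b={}&\int_0^l(\cR_K+Kg)(\dot\gamma,\dot\gamma)\,d\tau-(n-1)\\
&-\int_0^1(1-\tau^2)Ric(\dot\gamma,\dot\gamma)\,d\tau+\nabla\phi(o)\cdot\dot\gamma(0)\ \ge\ Kl-C_0 .
\end{align*}
The constant $C_0$ depends only on the flow on the compact set $\{d\le1\}$. Thus $|\nabla\log b|<1$ and $\Box\log b>-C_1$ at $z$, with $C_1$ independent of $z$.

Add to $\log b$ a small multiple of the squared coordinate distance to $z$ in space-time, restrict to a small neighborhood, and subtract a sufficiently small positive constant. We obtain a relatively open neighborhood $V\Subset\{d>1\}$ of $z$ and a smooth function $\beta$ on $\overline V$ such that
$$|\nabla\beta|<1,\qquad\Box\beta>-C_1,\qquad|\beta-\log d|<1,$$
while $\beta<\log d$ at $z$ and $\beta>\log d+\delta$ on the relative boundary $\partial V$, for some $\delta\in(0,1)$. Choose a family $(V_i,\beta_i,\delta_i)$ of such triples, locally finite in $\{d>1\}$, for which the sets $\{\beta_i<\log d\}$ cover $\{d>1\}$.

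Let $\Psi$ be smooth and convex, with $\Psi=0$ on $(-\infty,-1]$, $\Psi'>0$ on $(-1,\infty)$ and $\Psi(0)=1$. Define $\rho$ on $\{d>1\}$ by
$$\sum_{i:\,z\in V_i}\Psi\Big(\frac{\rho(z)-\beta_i(z)}{\delta_i}\Big)=1.$$
Then $\log d-2\le\rho\le\min_i\beta_i<\log d$. In particular the $i$-th term vanishes near $\partial V_i$, so $\rho$ is smooth by the implicit function theorem. The weights $w_i=\delta_i^{-1}\Psi'((\rho-\beta_i)/\delta_i)$ are nonnegative and not all zero. Differentiating and using $\Psi''\ge0$, we get
$$\sum_iw_i\nabla(\rho-\beta_i)=0,\qquad\sum_iw_i\Box(\rho-\beta_i)\ge0.$$
Hence $|\nabla\rho|\le1$ and $\Box\rho\ge-C_1$. Finally, cut $\rho$ off near the compact set $\{d\le1\}$ and add a constant. \qed

Let $\theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The functions $\eta_k=\theta(\rho/k)$ have compact support in $M\times[0,T]$, increase to $1$, and satisfy
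\begin{equation}\label{eta}
|\nabla\eta_k|\le\varepsilon_k,\qquad\Box\eta_k^2\le\varepsilon_k,\qquad\varepsilon_k\to0 .
\end{equation}
We only consider $k$ for which $\varepsilon_k\le1$.

Subtracting small multiples of $\rho+Ct$, we see that the maximum principle holds for bounded subsolutions of $\Box$. Consequently $P_{s,t}1=1$, and
\begin{equation}\label{MP}
w_t\le P_{s,t}w_s\quad\text{if $w$ is smooth and bounded on $M\times[s,t]$ and $\Box w\le0$.}
\end{equation}

\begin{lemma}\label{grad}
For $\psi\in C_c^\infty(M)$,
\begin{equation}\label{G1}
|\nabla P_{s,t}\psi|^2\le e^{-2K(t-s)}P_{s,t}|\nabla\psi|^2 .
\end{equation}
For every smooth $\psi\not\equiv0$ such that $P_{s,r}\psi^2$ is locally bounded on $M\times[s,t]$,
\begin{equation}\label{G2}
\big|\nabla\sqrt{P_{s,t}\psi^2}\big|^2\le e^{-2K(t-s)}P_{s,t}|\nabla\psi|^2 .
\end{equation}
\end{lemma}

\noindent{\it Proof}. We use Bernstein's method. Let $u_t=P_{s,t}f$, where $f$ is a constant plus a function in $C_c^\infty(M)$. We have
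\begin{equation}\label{Y}
4\varepsilon_k\eta_k\big|\nabla|\nabla u|^2\big|\le2\eta_k^2|\nabla^2u|^2+8\varepsilon_k^2|\nabla u|^2 .
\end{equation}
With (\ref{Boch}) and (\ref{eta}), this gives $\Box(\eta_k^2|\nabla u|^2)\le(2|K|+9)|\nabla u|^2$. So $\eta_k^2|\nabla u|^2+(|K|+5)u^2$ is a bounded subsolution. Its initial value is bounded independently of $k$, hence $|\nabla u|$ is bounded on $M\times[s,T]$.

Now (\ref{MP}) applies to $e^{2Kt}|\nabla u|^2$, which proves (\ref{G1}). If $\inf f>0$, it also applies to $e^{2Kt}F$. Taking $f=\eta_k(\cdot,s)^2\psi^2+\delta$, we find
$$\big|\nabla\sqrt{P_{s,t}f}\big|\le e^{-K(t-s)}\Big(\sqrt{P_{s,t}|\nabla\psi|^2}+\varepsilon_k\sqrt{P_{s,t}\psi^2}\Big).$$
Let $\delta\to0$ and then $k\to\infty$ to get (\ref{G2}). \qed

\subsection{Exact remainders}

\begin{lemma}\label{duh}
Let $w\ge0$ be smooth on $M\times[s,t]$, with $G=-\Box w\ge0$ and $w_r\le P_{s,r}w_s$ for all $r\in[s,t]$. Then, in $[0,\infty]$,
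$$P_{s,t}w_s=w_t+\int_s^tP_{r,t}G_r\,dr .$$
\end{lemma}

\noindent{\it Proof}. Let $(X_\tau)$ be the diffusion with generator $L_{t-\tau}$ and $X_0=x$, with filtration $(\mathcal F_\tau)$. Thus $\mathbb Ef(X_\tau)=P_{t-\tau,t}f(x)$, and $X$ does not explode. Let $\zeta_j$ be the minimum of $t-s$ and the exit time from $\Omega_j$. By It\^o's formula,
$$\mathbb E\,w(X_{\zeta_j},t-\zeta_j)=w(x,t)+\mathbb E\int_0^{\zeta_j}G(X_\tau,t-\tau)\,d\tau .$$
Almost surely $\zeta_j=t-s$ for large $j$, and the right side converges monotonically. If $P_{s,t}w_s(x)=\infty$, the claim follows from Fatou's lemma. Otherwise the hypothesis and the strong Markov property give
$$0\le w(X_{\zeta_j},t-\zeta_j)\le\mathbb E[w_s(X_{t-s})\,|\,\mathcal F_{\zeta_j}].$$
These variables are therefore uniformly integrable, and the left side tends to $P_{s,t}w_s(x)$. \qed

\noindent{\bf Proof of Theorem \ref{T1}}. Lemma \ref{duh} applies to $1+u\log u$ by Jensen's inequality, and to $e^{2Kr}F_r$ by (\ref{G2}). In view of (\ref{FQ}), it gives
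\begin{align}
P_{s,t}(u_s\log u_s)-u_t\log u_t&=\int_s^tP_{r,t}F_r\,dr,\label{A}\\
e^{2Ks}P_{s,t}F_s&=e^{2Kt}F_t+2\int_s^te^{2Kr}P_{r,t}Q_r\,dr.\label{B}
\end{align}
Both hold with $s$ replaced by any time in $[s,t]$. Inserting (\ref{B}) into (\ref{A}) and using Tonelli's theorem, we obtain (\ref{RLS}). Then (\ref{LS}) follows from (\ref{B}), (\ref{RLS}) and
$$\frac{e^{2K(r-s)}}{D_K(t-s)}=\frac1{C_K(r-s)}+\frac1{D_K(t-r)} .$$

If one of the integrals vanishes at a point, then $Q\equiv0$, because the kernel is positive. So $\nabla\log u_r$ is parallel, and $F_r=\alpha(r)u_r$ with $\alpha(r)=|\nabla\log u_r|^2$. By (\ref{FQ}), $\alpha'=-2K\alpha$, so $\alpha$ never vanishes. On the complete manifold $(M,g(r))$, the flow of the nonzero parallel gradient field $\nabla\log u_r$ gives the splitting. \qed

\section{Conservation of mass on complete super Perelman Ricci flows}

Identity (\ref{mass}) says that $t\mapsto\int P_{s,t}f\,d\mu_t$ is absolutely continuous with derivative $-\int\kappa P_{s,t}f\,d\mu_t$. This statement is unchanged when $\phi$ is replaced by $\phi+ct$, which preserves $L$ and $\cR_K$, multiplies $\mu_t$ by $e^{-ct}$ and adds $c$ to $\kappa$. We may therefore assume that $\kappa\ge0$. In this section, spatial integrals at time $t$ are taken against $\mu_t$.

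\subsection{An energy identity}

Fix $s$ and $\psi\in C_c^\infty(M)$, and write $\|\psi\|^2=\int\psi^2d\mu_s$. For $v$ on $M\times[s,T]$, define the nonnegative quadratic forms
$$\mathcal N_t(v)=\int v_t^2+\int_s^t\!\!\int\kappa v^2\,dr,\qquad\mathcal A_t(v)=\int_s^t\!\!\int|\nabla v|^2\,dr .$$
For $\lambda\ge1$, let $v^\lambda$ be the limit of the Dirichlet solutions on $\Omega_j$ of
$$\partial_tv=\lambda Lv,\qquad v_s=\psi .$$
The limit exists by monotone convergence applied to $\psi^\pm$, and it is smooth on $M\times[s,T]$. Note that $v^1_t=P_{s,t}\psi$. The energy identity on $\Omega_j$ and Fatou's lemma give
\begin{equation}\label{EI}
\mathcal N_t(v^\lambda)+2\lambda\mathcal A_t(v^\lambda)\le\|\psi\|^2 .
\end{equation}

\begin{proposition}\label{energy}
Equality holds in $(\ref{EI})$ for all $\lambda\ge1$ and $t\in[s,T]$.
\end{proposition}

\noindent{\it Proof}. For any smooth $q\ge0$, integration by parts and (\ref{eta}) give
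\begin{align}
\frac{d}{dt}\int\eta_k^2q+\int\kappa\eta_k^2q&=\int\big(\eta_k^2\Box q+q\Box\eta_k^2-2\nabla\eta_k^2\cdot\nabla q\big)\nonumber\\
&\le\int\big(\eta_k^2\Box q+\varepsilon_kq+4\varepsilon_k\eta_k|\nabla q|\big).\label{loc}
\end{align}

{\it Step 1: $\lambda>1$.} Let $v=v^\lambda$, so that $\Box v=(\lambda-1)Lv$. Take $q=|\nabla v|^2$ in (\ref{loc}). We use (\ref{Boch}), inequality (\ref{Y}) for $v$, and
\begin{align*}
2\int\eta_k^2\nabla v\cdot\nabla Lv&=-2\int\eta_k^2(Lv)^2-4\int\eta_kLv\,\nabla\eta_k\cdot\nabla v\\
&\le-\int\eta_k^2(Lv)^2+4\varepsilon_k^2\int|\nabla v|^2 .
\end{align*}
The result is
$$\frac{d}{dt}\int\eta_k^2|\nabla v|^2+(\lambda-1)\int\eta_k^2(Lv)^2\le(2|K|+5+4\lambda)\int|\nabla v|^2 .$$
The right side is integrable in time by (\ref{EI}). Integrating and letting $k\to\infty$, we obtain
$$\int_s^T\!\!\int(Lv)^2\,dr<\infty .$$
Hence the right side of $\partial_t(v^2\mu_t)=(2\lambda vLv-\kappa v^2)\mu_t$ is integrable over space-time. By Fubini's theorem,
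$$\mathcal N_t(v)-\|\psi\|^2=2\lambda\int_s^t\!\!\int vLv\,dr .$$
For almost every $r$, the functions $v$, $|\nabla v|$ and $Lv$ belong to $L^2(\mu_r)$. For such $r$, letting $k\to\infty$ in
$$\int\eta_kvLv=-\int\eta_k|\nabla v|^2-\int v\nabla\eta_k\cdot\nabla v$$
gives $\int vLv=-\int|\nabla v|^2$. This proves equality for $\lambda>1$.

{\it Step 2: $\lambda=1$.} Keep $v=v^\lambda$ with $\lambda>1$, and put $w=v^1-v$. Then $w_s=0$ and $\Box w^2=-2|\nabla w|^2-2(\lambda-1)wLv$. Take $q=w^2$ in (\ref{loc}) and integrate the term $wLv$ by parts:
\begin{align*}
\frac{d}{dt}\int\eta_k^2w^2+\int\kappa\eta_k^2w^2\le{}&\int\eta_k^2\big(-2|\nabla w|^2+2(\lambda-1)\nabla w\cdot\nabla v\big)\\
&+c(\lambda)\,\varepsilon_k\int\big(w^2+|\nabla w|^2+|\nabla v|^2\big).
\end{align*}
The first bracket is at most $-|\nabla w|^2+(\lambda-1)^2|\nabla v|^2$. The last integral is integrable in time by (\ref{EI}). Integrating and letting $k\to\infty$, we find
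$$\mathcal N_t(v^1-v^\lambda)+\mathcal A_t(v^1-v^\lambda)\le(\lambda-1)^2\mathcal A_t(v^\lambda)\le(\lambda-1)^2\|\psi\|^2 .$$
So $\mathcal N_t(v^\lambda)\to\mathcal N_t(v^1)$ and $\mathcal A_t(v^\lambda)\to\mathcal A_t(v^1)$ as $\lambda\downarrow1$, and the equality passes to the limit. \qed

\subsection{From energy to mass}

\noindent{\bf Proof of Theorem \ref{T2}}. For $0\le f\in L^1(\mu_s)$, the lost mass is
$$\ell_{s,t}(f)=\int f\,d\mu_s-\int P_{s,t}f\,d\mu_t-\int_s^t\!\!\int\kappa P_{s,r}f\,d\mu_r\,dr .$$
By Tonelli's theorem, $\ell_{s,t}(f)=\int f\omega_{s,t}\,d\mu_s$ for a function $\omega_{s,t}\le1$. Nonnegative Dirichlet solutions have nonpositive outer normal derivative, so $\ell_{s,t}(f)\ge0$ for $0\le f\in C_c^\infty(M)$. Thus $0\le\omega_{s,t}\le1$ almost everywhere. In particular $P_{s,t}$ does not increase mass, and $\psi\mapsto\ell_{s,t}(\psi^2)^{1/2}$ is a seminorm bounded by the $L^2(\mu_s)$ norm. Also
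\begin{equation}\label{coc}
\ell_{s,t'}(f)=\ell_{s,t}(f)+\ell_{t,t'}(P_{s,t}f),\qquad s\le t\le t'.
\end{equation}

We claim that every smooth $\psi$ with $\psi,|\nabla\psi|\in L^2(\mu_s)$ satisfies
\begin{align}
\ell_{s,t}(\psi^2)&\le2e^{2|K|T}(t-s)\int|\nabla\psi|^2d\mu_s,\label{l1}\\
\ell_{s,t}(\psi^2)&=o(t-s)\quad\text{as }t\downarrow s.\label{l2}
\end{align}
First let $\psi\in C_c^\infty(M)$, and put $U_r=P_{s,r}\psi^2$. Since $U_r\ge(P_{s,r}\psi)^2$ and $\kappa\ge0$, Proposition \ref{energy} gives
$$\ell_{s,t}(\psi^2)\le\|\psi\|^2-\mathcal N_t(v^1)=2\mathcal A_t(v^1).$$
Now (\ref{l1}) follows from (\ref{G1}). Next choose $\xi\in C_c^\infty(M)$ with $0\le\xi\le1$ and $\xi=1$ near the support of $\psi$. Testing the equation for $U$ against $\xi$ gives
$$\ell_{s,t}(\psi^2)\le-\int_s^t\!\!\int U_r\,L\xi\,d\mu_r\,dr .$$
The inner integral is continuous in $r$ and vanishes at $r=s$. This proves (\ref{l2}).

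For general $\psi$, the functions $\psi_k=\eta_k(\cdot,s)\psi$ converge to $\psi$ in $W^{1,2}(g(s),\mu_s)$, so (\ref{l1}) extends to $\psi$. By the triangle inequality, (\ref{l2}) for $\psi_k$ and (\ref{l1}) for $\psi-\psi_k$,
$$\limsup_{t\downarrow s}\frac{\ell_{s,t}(\psi^2)}{t-s}\le2e^{2|K|T}\int|\nabla(\psi-\psi_k)|^2d\mu_s .$$
The right side tends to $0$, and the claim is proved.

Again let $0\not\equiv\psi\in C_c^\infty(M)$ and $U_t=P_{s,t}\psi^2$. For $t>s$, the function $\sqrt{U_t}$ is smooth and square integrable, and by (\ref{G2}),
$$\int\big|\nabla\sqrt{U_t}\big|^2d\mu_t\le e^{2|K|T}\int|\nabla\psi|^2d\mu_s .$$
Apply the claim to $\sqrt{U_t}$ with initial time $t$. By (\ref{coc}) and (\ref{l1}), the function $t\mapsto\ell_{s,t}(\psi^2)$ is Lipschitz on $[s,T]$. By (\ref{l2}), its right derivative vanishes everywhere. It is therefore identically zero. Since $\psi$ is arbitrary, $\omega_{s,t}=0$ almost everywhere. \qed

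\section{$W$-entropy on complete $(K,\infty)$-super Perelman Ricci flows}

From now on $\kappa=0$. We write $I(t)=\int_MF_t\,d\mu$ and $J(t)=\int_MQ_t\,d\mu$. If $\cR_K\ge0$, Theorem \ref{T2} and monotone convergence give $\int P_{s,t}q\,d\mu=\int q\,d\mu$ for all Borel $q\ge0$. Together with the local mean value inequality, this shows that $P_tf$ is locally bounded on $M\times(0,T]$ when $f\in L^1+L^\infty$.

\subsection{The entropy formula and its rigidity}

\noindent{\bf Proof of Theorem \ref{T3}}. The solution $u$ is smooth and positive on $M\times(0,T]$, so (\ref{A}) and (\ref{B}) hold for $0<s<t$. We let $s\downarrow0$ in (\ref{A}). With the diffusion of Lemma \ref{duh},
$$u_s(X_{t-s})=\mathbb E[f(X_t)\,|\,\mathcal F_{t-s}]\longrightarrow f(X_t)\quad\text{almost surely},$$
by martingale convergence and the continuity of paths. Jensen's inequality and Fatou's lemma then give $P_{s,t}(u_s\log u_s)\to P_t(f\log f)$. Thus (\ref{A}) also holds for $s=0$. Integrating (\ref{A}) and (\ref{B}) against $\mu$, we obtain, in $[0,\infty]$,
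\begin{align}
H_K(f,t)&=D_K(t)S(t),\qquad S(t):=\int_0^tI(r)\,dr,\label{S}\\
e^{2Ks}I(s)&=e^{2Kt}I(t)+2\int_s^te^{2Kr}J(r)\,dr,\qquad0<s<t\le T.\label{I}
\end{align}

By hypothesis, $I$ is integrable near $0$, hence finite at arbitrarily small times. By (\ref{I}), $I$ is finite and locally absolutely continuous on $(0,T]$, and
\begin{equation}\label{dI}
I'+2KI=-2J\quad\text{almost everywhere}.
\end{equation}
So $H_K$ is $C^1$. Since $D_K'=-C_KD_K$, we have $H_K'=D_K(I-C_KS)$. This is nonpositive, because (\ref{I}) gives $S(t)\ge I(t)\int_0^te^{2K(t-r)}dr=I(t)/C_K(t)$. Substitution in (\ref{W}) yields
$$W_K=KS+\frac{1+e^{2Kt}}2\,I .$$
Thus $W_K$ is locally absolutely continuous, and by (\ref{dI}),
$$W_K'=\frac{1+e^{2Kt}}2(I'+2KI)=-(1+e^{2Kt})J$$
almost everywhere. This is (\ref{WF}).

By Fatou's lemma, $J$ is lower semicontinuous. Hence
\begin{equation}\label{lsc}
\limsup_{t\to t_0}\frac{W_K(f,t)-W_K(f,t_0)}{t-t_0}\le-(1+e^{2Kt_0})J(t_0)
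\end{equation}
for every $t_0>0$. If $W_K'(t_0)=0$, it follows that $Q_{t_0}\equiv0$. If $u_{t_0}$ is not constant, then $(M,g(t_0))=\mathbb R\times N$ and $\log u_{t_0}=\alpha x+\beta$ with $\alpha\ne0$. Moreover $\cR_K(\partial_x,\partial_x)=0$, and so $\cR_K(\partial_x,\cdot)=0$, because $\cR_K\ge0$.

In the static case this reads $\nabla^2\phi(\partial_x,\cdot)=K\,dx$. Thus $\phi=\frac K2x^2+cx+\phi_N$. Since $I(t_0)=\alpha^2\int u_{t_0}d\mu$ is finite, we must have $K>0$. A translation in $x$ gives (\ref{gauss}).

Conversely, on such a product $\mu$ is finite, as always when $Ric(L)\ge Kg$ with $K>0$. Mehler's formula gives $P_te^x=\exp\big(e^{-Kt}x+1/D_K(t)\big)$. So $I$ is bounded and $J=0$, and $W_K$ is constant. \qed

\subsection{Characterization by the Fisher information}

\noindent{\bf Proof of Theorem \ref{T4}}. If $\cR_K\ge0$, integrating (\ref{B}) gives the identity in (\ref{I}) for $u_r=P_{s,r}f$, including the case $s=0$. This implies (\ref{char}), with equality exactly when $\cR_K(\nabla u,\nabla u)=0$ on $M\times[s,t]$. At time $s$, the vector $\nabla u$ can be prescribed at any given point. So equality always holds if and only if $\cR_K=0$.

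It remains to deduce $\cR_K\ge0$ from (\ref{char}). Choose $\xi\in C_c^\infty(M)$ with $0\le\xi\le1$ and $\xi=1$ near the support of $f-1$. Insert $\xi$ into both spatial integrals on the left of (\ref{char}). The inequality persists, and it is an equality at $t=s$. Differentiate at $t=s$, and use (\ref{FQ}), which holds on every flow, together with $\int LF_s\,d\mu=0$. This gives $\int\cR_K(\nabla f,\nabla f)f^{-1}d\mu\ge0$ at time $s$.

Taking $f=1+\varepsilon\psi$ and letting $\varepsilon\to0$, we get $\int\cR_K(\nabla\psi,\nabla\psi)\,d\mu\ge0$ for all $\psi\in C_c^\infty(M)$. Apply this to $\chi\cos(jb)$ and $\chi\sin(jb)$, where $\chi,b\in C_c^\infty(M)$. Add the two inequalities, divide by $j^2$ and let $j\to\infty$. Then $\int\chi^2\cR_K(\nabla b,\nabla b)\,d\mu\ge0$. Hence $\cR_K\ge0$ for $s<T$, and for $s=T$ by continuity. \qed

\subsection{A flow on which $W_K$ is not everywhere differentiable}\label{example}

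Let $M=\mathbb R$, $g=\sigma^{-2}dx^2$ and $\phi=-\log\sigma$, where $1\le\sigma(x,t)\le2$. Then
$$\mu=dx,\qquad L=\partial_x(\sigma^2\partial_x),\qquad\cR_{-2}=\Big(2-\frac{\partial_t\sigma}{\sigma}-\sigma\,\partial_x^2\sigma\Big)g .$$
Fix $t_0\in(0,T)$ and $f=\psi^2$ with $0\not\equiv\psi\in C_c^\infty(\mathbb R)$. By Aronson's theorem \cite{Ar}, the heat kernel has upper and lower Gaussian bounds that do not depend on $\sigma$. We can therefore choose widely separated intervals $[a_k,b_k]$ tending to infinity, and constants $c_k>0$, such that for every such $\sigma$,
$$\int_{a_k}^{b_k}\frac{(\partial_xu_{t_0})^2}{u_{t_0}}\,dx\ge\frac{4\big(\sqrt{u_{t_0}(a_k)}-\sqrt{u_{t_0}(b_k)}\big)^2}{b_k-a_k}\ge c_k .$$
Let $\beta_k:\mathbb R\to[0,1]$ be smooth functions with disjoint compact supports, with $\beta_k=1$ on $[a_k,b_k]$ and $|\beta_k''|\le1$. Let $\vartheta:\mathbb R\to[0,1]$ be smooth and nondecreasing, with $\vartheta'(0)=1$. Set
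$$\sigma(x,t)=2-\sum_k\beta_k(x)\,\vartheta\Big(\frac{t-t_0}{c_k}\Big).$$
Then $\cR_{-2}\ge-\sigma^{-1}(\partial_t\sigma)g\ge0$, and $H_{-2}(f,t)$ is finite by (\ref{G2}) and (\ref{S}). Each interval $[a_k,b_k]$ contributes at least $1$ to $J(t_0)$. By (\ref{lsc}), $dW_{-2}/dt=-\infty$ at $t_0$.

\section{$W$-entropy on complete $(K,m)$-super Perelman Ricci flows}

\noindent{\bf Proof of Theorem \ref{T5}}. Since $\cR_K\ge\cR_{K,m}\ge0$, the previous results apply.

{\it Step 1: finiteness.} We have $u_t=P_{s,t}u_s$, so $\int u_t\,d\mu$ is constant by Theorem \ref{T2}. The Dirichlet kernels increase to $u$, and their masses are at most $1$ and tend to $1$ as $t\to0$. Hence $\int u_t\,d\mu=1$.

Let $B$ be a small coordinate ball about $y$. Let $\psi\in C_c^\infty(M)$ equal $1$ on $\overline B$, and put $U_t=P_t\psi^2$. The function $U_t$ is bounded and integrable. Its Fisher information is bounded on $(0,T]$ by (\ref{G2}), so $U_t\log U_t\in L^1(\mu)$ by (\ref{H}) and (\ref{S}).

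On $\partial B\times(0,T]$, $u$ is bounded and $U$ is bounded away from zero. Comparing the Dirichlet kernels with $U$ on $\Omega_j\setminus B$, we get $u\le CU$ outside $B$. Thus $u_t\le C(t)U_t$ on $M$ for each $t>0$. Since $-z\log z$ is increasing for small $z>0$, it follows that $u_t\log u_t\in L^1(\mu)$.

Integrating (\ref{A}) now gives
$$\int_Mu_s\log u_s\,d\mu-\int_Mu_t\log u_t\,d\mu=\int_s^tI(r)\,dr,\qquad0<s<t .$$
As in Section 4, $I$ is therefore finite and locally absolutely continuous on $(0,T]$, and (\ref{dI}) holds. So $W_{m,K}$ is well defined and locally absolutely continuous. Almost everywhere,
\begin{equation}\label{Wm1}
W_{m,K}'=2I+tI'-\frac m{2t}(1-Kt)^2=-2t\,(J-2aI+ma^2).
\end{equation}

{\it Step 2: the formula.} Expanding the squares shows that, for any real $a$, the integrand in (\ref{WM}), including the factor $u$, equals
$$Q+2a\,uLh+ma^2u .$$
This is nonnegative for all $a$, so $u(Lh)^2\le mQ$. At a time when $J<\infty$, we therefore have $uLh\in L^1(\mu)$. Also $\int|\nabla u|\,d\mu\le\sqrt I$. Letting $k\to\infty$ in
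$$\int_M\eta_kuLh\,d\mu=-\int_M\eta_kF\,d\mu-\int_M\nabla\eta_k\cdot\nabla u\,d\mu$$
gives $\int uLh\,d\mu=-I$. Together with (\ref{Wm1}), this proves (\ref{WM}). It also shows that $I^2\le mJ$.

{\it Step 3: rigidity.} Let $K=0$ and $W_{m,0}'(t_0)=0$. As in (\ref{lsc}), the integrand in (\ref{WM}) vanishes at $t_0$. In particular $\nabla^2h=-g/2t_0$. A complete manifold carrying a function whose Hessian is a nonzero constant multiple of the metric is Euclidean \cite{Ta}. So $(M,g(t_0))=\mathbb R^n$ and $h=c-|x-x_0|^2/4t_0$. If $m>n$, the last square in (\ref{WM}) would not vanish at $x_0$. Hence $m=n$, $\nabla\phi=0$ and $I(t_0)=n/2t_0$.

From $I'=-2J\le-2I^2/n$ we get $I(t)\le n/2t$. Thus $\Theta(t)=t^2I(t)-nt/2$ is nonpositive and vanishes at $t_0$. By (\ref{Wm1}), $\Theta'=tW_{n,0}'\le0$. Consequently $\Theta\equiv0$ on $(0,t_0]$, and the integrand in (\ref{WM}) vanishes on $M\times(0,t_0]$.

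For each such $t$, the manifold $(M,g(t))$ is Euclidean, and $\nabla h=-(x-x_0)/2t$ for some $x_0=x_0(t)$. The tensor $\partial_tg=2\cR_0$ is nonnegative and satisfies $\partial_tg(\nabla h,\nabla h)=0$. Approaching $x_0$ along rays, we find that $\partial_tg=0$ at $x_0$. But ${\rm Tr}\,\partial_tg=2\partial_t\phi$ is constant in space, so it vanishes everywhere. Therefore $\partial_tg=0$ and $\partial_t\phi=0$ on $M\times(0,t_0]$. \qed

\end{document}
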